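\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\allowdisplaybreaks

\begin{document}

\title[C-Toda, B-Toda and discrete Painlev\'e]{One discrete Painlev\'e hierarchy behind the stationary nonisospectral C-Toda and B-Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yue, Chang and Hu derived two difference systems from Cauchy biorthogonal and partial-skew-orthogonal polynomials with a quadratic potential, and left their relation to discrete Painlev\'e equations open. We show that both are Miura images of one fourth-order discrete Painlev\'e equation. This equation is a birational symplectic map with a Lax pair and an infinite dihedral group of B\"acklund transformations. Its continuum limit is Cosgrove's fourth-order equation F-XVIII. More generally, for a potential $V$ of any degree we find a first integral of each system and prove that the two are birationally equivalent on matching level sets. Finally, for every real confining polynomial $V$ and every $\mu>-1/2$, the common equation has exactly one positive solution on the half-line. It comes from the weight $x^\mu e^{-V(x)}$.
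\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{On Cauchy bi-OPs and partial-skew OPs}
A weight $\omega$ on $\mathbb R_+$ defines a symmetric form and a linear functional,
\begin{equation}\label{form}
\langle f,g\rangle=\iint_{\mathbb R_+^2}\frac{f(x)g(y)}{x+y}\,\omega(x)\omega(y)\,dx\,dy,
\qquad \ell(f)=\int_{\mathbb R_+}f\omega\,dx .
\end{equation}
The orthogonal polynomials (OPs) of this form are the symmetric Cauchy bi-OPs of Bertola, Gekhtman and Szmigielski \cite{BGS}. The skew form $\langle f,zg\rangle-\langle zf,g\rangle$, together with $\ell$, gives the partial-skew OPs of \cite{CHHL}. Isospectral deformations of the two families lead to the Toda lattices of CKP and BKP type, called C-Toda and B-Toda \cite{CHHL,CHL,KZ1,KZ2}.

The two families are known to be related. Forrester and Kieburg \cite{FK} showed that the squared partition function of the Bures ensemble is, up to a constant, that of the Cauchy model with weights $\omega$ and $x\omega$. More recently, Chang \cite[Section 5]{Ch} found an integrable lattice connecting the isospectral B-Toda and C-Toda lattices. We claim no novelty for the existence of an isospectral link.

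\subsection{On higher-order Painlev\'e equations}
Fordy and Gibbons \cite{FG} factorized a third-order operator and obtained a common modification of the Sawada--Kotera and Kaup--Kupershmidt equations. Its similarity reduction is
\begin{equation}\label{F18}
u''''+5u'u''-5u^2u''-5u(u')^2+u^5=su+\theta,\qquad {}'=d/ds ,
\end{equation}
which was studied by Hone \cite{Ho} and Kudryashov \cite{Ku} and is F-XVIII in Cosgrove's classification \cite{Co}. Its B\"acklund transformations act by $\theta\mapsto-1-\theta$ and $\theta\mapsto2-\theta$, and generate the affine Weyl group of type $A_2^{(2)}$ \cite{Sa}. Kudryashov and Soukharev \cite{KS} derived difference equations from such transformations.

For discrete Painlev\'e (d-P) equations of higher order see, for instance, \cite{CJ}. We use the name for a non-autonomous birational map which has an isomonodromic Lax pair and a continuum limit to a Painlev\'e-type equation of the same order.

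\subsection{Connections between the two subjects}
Recurrence coefficients of semi-classical OPs satisfy d-P equations \cite{VA}. Yue, Chang and Hu \cite{YCH} extended this principle to several kinds of biorthogonality by taking stationary reductions of nonisospectral flows. For the two families above, with $\omega=e^{-t_1x-t_2x^2/2}$, they obtained two difference systems with $3\times3$ Lax pairs \cite[Sections 6.3 and 7.3]{YCH}. They suggested that each might be related to a higher-order d-P equation and left the reduction open. A rank-three system for a different weight, the truncated Laguerre weight, was studied by Witte and Wei \cite{WW}.

We settle both cases, with a single equation. It reads
\begin{subequations}\label{dP}
\begin{align}
16w_n+w_{n-1}r_n(8-r_n)+w_{n+1}r_{n+1}(8-r_{n+1})&=\frac{n+\kappa-4t_1w_n}{t_2w_n},\label{dPa}\\
w_{n+1}(1+f_{n+1})(4-r_{n+1})-w_{n-1}(1-f_{n-1})(4-r_n)&=\frac{(n+\kappa)f_n+\nu}{t_2w_n(1-f_n^2)},\label{dPb}
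\end{align}
\end{subequations}
where $r_n=(1-f_{n-1})(1+f_n)$ and $\kappa,\nu$ are constants. Our results are as follows.
\begin{enumerate}
\item Equation \eqref{dP} is the quadratic member of a variational hierarchy which has a Lax pair for potentials of every degree (Section \ref{s2}).
\item In every degree, the stationary nonisospectral C-Toda and B-Toda lattices are Miura images of this hierarchy. Each has a first integral that inverts its Miura map, so the two are birationally equivalent (Section \ref{s3}).
\item Equation \eqref{dP} is a birational symplectic map of dimension four. Every solution of \eqref{F18} is locally a scaling limit of its solutions (Section \ref{s4}).
\item On the half-line the hierarchy has exactly one positive solution. It encodes both families of OPs for $\omega=x^\mu e^{-V(x)}$ (Section \ref{s5}).
\end{enumerate}
The weight of \cite{YCH} is the case $\deg V=2$, $\mu=0$.

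We borrow three ideas. The factorization is a lattice counterpart of the one in \cite{FG}, and it uses the pair of weights in \cite{FK}. The action is modelled on the density of the bidiagonal matrix model of Dumitriu and Edelman \cite{DE}. The uniqueness statement is an analogue of the theorem of Lew and Quarles \cite{LQ} for d-P$_{\rm I}$. Two longer computations are placed in the appendices.

\section{A modified nonisospectral hierarchy and its stationary reduction}\label{s2}

\subsection{Bidiagonal factorization}
The index $n$ runs over $\mathbb Z$ or over $\mathbb N=\{0,1,\dots\}$. Let $\Lambda_{nk}=\delta_{n+1,k}$, and put
\[
\Delta_\pm=I\pm\Lambda^\top,\qquad C=\Delta_-^{-1}\Delta_+ .
\]
Thus $C$ is lower triangular, with $1$ on the diagonal and $2$ everywhere below it. Let $J$ be upper bidiagonal with $J_{nn}=\xi_n$ and $J_{n-1,n}=\eta_n$. On $\mathbb N$ we set $\eta_0$ and all quantities with a negative index equal to zero. Define
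\begin{equation}\label{XY}
X=J^\top CJ,\qquad Y=CJJ^\top .
\end{equation}
These matrices vanish above some superdiagonal. Products of such matrices involve only finite sums and are associative.

The two \emph{Miura maps} are
\begin{align}
\sigma_n&=\xi_n+\eta_n, & a_n&=\xi_{n-1}\eta_n,\label{MC}\\
m_n&=\xi_n^2+\eta_{n+1}^2, & c_n&=\xi_n\eta_n.\label{MB}
\end{align}
All entries of $C+C^\top$ equal $2$, so
\begin{equation}\label{rank1}
X+X^\top=2\sigma\sigma^\top,\qquad X_{n-1,n}=a_n,\qquad X_{nk}=0\quad(k>n+1).
\end{equation}
Hence $X$ depends only on $(a,\sigma)$. The symmetric tridiagonal matrix $JJ^\top$ has entries $m_n$ at $(n,n)$ and $c_n$ at $(n-1,n)$, so $Y$ depends only on $(m,c)$.

Fix $V(z)=\sum_{j=1}^d t_jz^j/j$ and put $W(z)=zV'(z)$. Consider the formal sum
\[
\Phi=\Tr V(X)=\Tr V(Y).
\]
Each variable occurs in finitely many of its monomials. Therefore
\begin{equation}\label{AB}
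A_n=\xi_n\frac{\partial\Phi}{\partial\xi_n},\qquad B_n=\eta_n\frac{\partial\Phi}{\partial\eta_n}
\end{equation}
are polynomials in the variables near the site $n$.

\begin{lemma}\label{lemFG}
There is a unique skew-symmetric $F$ such that $D=F+W(X)$ is lower triangular. There is a unique banded $G$ with $GC+CG^\top=0$ such that $E=G+W(Y)$ is lower triangular. The diagonal entries $D_n$, $E_n$ of $D$, $E$ satisfy
\begin{equation}\label{DE}
2D_n=A_n+B_n,\qquad 2E_n=A_n+B_{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
The strictly upper part of $W(X)$ determines $F$, which is banded.

For $G$, take $G=\Delta_+Q\Delta_-^\top$ with $Q$ symmetric and banded. Since $\Delta_\pm^\top=\pm\Lambda\Delta_\pm$, we have $GC=-\Delta_+Q\Delta_+^\top=-CG^\top$. Moreover,
\[
G_{ij}=Q_{ij}+Q_{i-1,j}-Q_{i-1,j-1}-Q_{i,j-1}.
\]
For $j>i$, the condition $G_{ij}=-W(Y)_{ij}$ gives $Q_{i,j-1}$ in terms of entries farther from the diagonal. So $Q$ can be found by descending from the edge of the band. The difference $G_0$ of two choices of $G$ is lower triangular, and so is $G_0^\top=-C^{-1}G_0C$. Thus $G_0$ is diagonal, and comparing diagonals gives $G_0=0$.

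Now put $M=CJV'(X)$ and $N=V'(X)J^\top C$. Differentiating the trace gives $\partial\Phi/\partial J_{ij}=M_{ij}+N_{ji}$, so that
\[
A_n=\xi_n(M_{nn}+N_{nn}),\qquad B_n=\eta_n(M_{n-1,n}+N_{n,n-1}).
\]
We have $W(X)=J^\top M=NJ$, $W(Y)=MJ^\top$ and $C^{-1}W(Y)C=JN$. Taking diagonal entries,
\[
2W(X)_{nn}=A_n+B_n,\qquad W(Y)_{nn}+(C^{-1}W(Y)C)_{nn}=A_n+B_{n+1}.
\]
The matrices $F$ and $G+C^{-1}GC=G-G^\top$ have zero diagonal, while $E$ and $C^{-1}EC$ have the same diagonal. This proves \eqref{DE}.
\end{proof}

\subsection{Nonisospectral modified lattice}
We introduce the flow
\begin{equation}\label{flow}
\dot\xi_n=\hf\xi_n(1+B_n-B_{n+1}),\qquad \dot\eta_n=\hf\eta_n(1+A_{n-1}-A_n).
\end{equation}

\begin{lemma}\label{lemLax}
With $\dot J$ given by \eqref{flow}, one has
\begin{equation}\label{LaxJ}
\dot J^\top=FJ^\top-J^\top(G-\hf),\qquad C\dot J=(G+\hf)CJ-CJF,
\end{equation}
and consequently
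\begin{equation}\label{LaxXY}
\dot X=X+[F,X],\qquad \dot Y=Y+[G,Y].
\end{equation}
\end{lemma}

\begin{proof}
Let $R=FJ^\top-J^\top(G-\hf)$. From $W(X)J^\top=J^\top W(Y)$ we get $R=DJ^\top-J^\top(E-\hf)$. Hence $R$ is lower triangular, and \eqref{DE} gives
\[
R_{nn}=\xi_n(D_n-E_n+\hf)=\dot\xi_n .
\]
Next, the relations $F^\top=-F$, $CG^\top=-GC$ and $W(Y)CJ=CJW(X)$ give
\[
CR^\top=(G+\hf)CJ-CJF=(E+\hf)CJ-CJD .
\]
So $R^\top$ vanishes above its first superdiagonal, and
\[
(R^\top)_{n-1,n}=\eta_n(E_{n-1}+\hf-D_n)=\dot\eta_n .
\]
Thus $R^\top=\dot J$, which is \eqref{LaxJ}. Differentiating \eqref{XY} yields \eqref{LaxXY}.
\end{proof}

\subsection{Stationary reduction}

\begin{theorem}\label{thH}
Suppose that the entries on both diagonals of $J$ are nonzero. Then $J$ is stationary for \eqref{flow} if and only if
\begin{equation}\label{H}
\xi_n\frac{\partial\Phi}{\partial\xi_n}=n+\kappa+\nu,\qquad
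\eta_n\frac{\partial\Phi}{\partial\eta_n}=n+\kappa-\nu
\end{equation}
for some constants $\kappa,\nu$. These are the Euler--Lagrange equations of
\begin{equation}\label{action}
\Tr V(J^\top CJ)-\sum_n\bigl[(n+\kappa+\nu)\log\xi_n+(n+\kappa-\nu)\log\eta_n\bigr],
\end{equation}
and they have the Lax pair
\begin{equation}\label{pair}
p=J^\top q,\qquad zq=CJp,\qquad z\partial_zp=Fp,\qquad z\partial_zq=(G-\hf)q .
\end{equation}
\end{theorem}

\begin{proof}
Stationarity means $A_{n+1}-A_n=B_{n+1}-B_n=1$, which is \eqref{H}. The variational statement is immediate. Applying $z\partial_z$ to the first two equations of \eqref{pair} gives the compatibility conditions $FJ^\top=J^\top(G-\hf)$ and $(G+\hf)CJ=CJF$. By \eqref{LaxJ} they say that $\dot J=0$.
\end{proof}

\begin{remark}
The second equation of \eqref{pair} is to be read as $z\Delta_-q=\Delta_+Jp$. Eliminating $p$ leaves a four-term recurrence for $q$, so the Lax pair has rank three. On $\mathbb N$, the condition $\eta_0=0$ forces $\kappa=\nu$.
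\end{remark}

From now on we write $\mu=\nu-\hf$.

\section{Nonisospectral C-Toda and B-Toda hierarchies and d-P}\label{s3}

In this section $n\in\mathbb Z$ and all quantities may be complex.

\subsection{The two hierarchies}
Regarding $\Phi$ as a function of $(a,\sigma)$ or of $(m,c)$, put
\[
S_n=\frac{\partial\Phi}{\partial\sigma_n},\quad H_n=a_n\frac{\partial\Phi}{\partial a_n},\qquad
U_n=\frac{\partial\Phi}{\partial m_n},\quad K_n=c_n\frac{\partial\Phi}{\partial c_n}.
\]
The chain rule gives
\begin{equation}\label{chain}
\begin{aligned}
A_n&=\xi_nS_n+H_{n+1}=2\xi_n^2U_n+K_n,\\
B_n&=\eta_nS_n+H_n=2\eta_n^2U_{n-1}+K_n .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{DE2}
2D_n=\sigma_nS_n+H_n+H_{n+1},\qquad 2E_n=2m_nU_n+K_n+K_{n+1}.
\end{equation}

\begin{lemma}\label{lemcomp}
The Miura maps send the flow \eqref{flow} to
\begin{equation}\label{CT}
\begin{aligned}
\dot a_n&=a_n(1+D_{n-1}-D_n),\\
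2\dot\sigma_n&=\sigma_n(1+H_n-H_{n+1})+a_nS_{n-1}-a_{n+1}S_{n+1}
\end{aligned}
\end{equation}
and
\begin{equation}\label{BT}
\begin{aligned}
\dot c_n&=c_n(1+E_{n-1}-E_n),\\
\dot m_n&=m_n(1+K_n-K_{n+1})+2c_n^2U_{n-1}-2c_{n+1}^2U_{n+1}.
\end{aligned}
\end{equation}
For arbitrary $(a,\sigma)$ and $(m,c)$, these flows have the Lax representations \eqref{LaxXY}.
\end{lemma}

\begin{proof}
The equations for $a_n$ and $c_n$ follow from \eqref{flow} and \eqref{DE}. For the other two, insert \eqref{chain} into
\begin{align*}
2\dot\sigma_n&=\xi_n(1+B_n-B_{n+1})+\eta_n(1+A_{n-1}-A_n),\\
\dot m_n&=\xi_n^2(1+B_n-B_{n+1})+\eta_{n+1}^2(1+A_n-A_{n+1}).
\end{align*}
The terms $\xi_n\eta_nS_n$ cancel in the first line, and the terms $2\xi_n^2\eta_{n+1}^2U_n$ cancel in the second. What remains is \eqref{CT} and \eqref{BT}.

On a finite interval, \eqref{MC} and \eqref{MB} can be solved recursively for $(\xi,\eta)$ when the data are generic. So the entries of \eqref{LaxXY}, being polynomial identities, extend to all data.
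\end{proof}

We call \eqref{CT} and \eqref{BT} the nonisospectral C-Toda and B-Toda hierarchies. Appendix \ref{appA} verifies that for $d=2$ they are the lattices of \cite{YCH}, and that their stationary equations are the two difference systems found there.

\subsection{First integrals and inversion of the Miura maps}

\begin{theorem}\label{thEq}
Every solution of \eqref{H} is mapped by \eqref{MC} and \eqref{MB} to stationary solutions of \eqref{CT} and \eqref{BT}. Conversely, the following hold.

\smallskip
\noindent{\rm(i)} Let $(a,\sigma)$ be stationary for \eqref{CT}, with all $a_n\ne0$. There are constants $\kappa,\mu$ such that $Z_n=n+\kappa-\hf-H_n$ satisfies
\begin{equation}\label{intC}
Z_n+Z_{n+1}=\sigma_nS_n,\qquad Z_n^2-a_nS_{n-1}S_n=\mu^2 .
\end{equation}
If all $S_n\neq0$, then for either sign of $\mu$ there is exactly one solution of \eqref{H} with parameters $\kappa$ and $\nu=\mu+\hf$ whose image is $(a,\sigma)$. It is
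\begin{equation}\label{invC}
\xi_n=\frac{Z_{n+1}+\mu}{S_n},\qquad \eta_n=\frac{Z_n-\mu}{S_n}.
\end{equation}

\noindent{\rm(ii)} Let $(m,c)$ be stationary for \eqref{BT}, with all $c_n\ne0$. There are constants $\kappa,\nu$ such that $\tilde Z_n=n+\kappa-K_n$ satisfies
\begin{equation}\label{intB}
\tilde Z_n+\tilde Z_{n+1}=2m_nU_n,\qquad \tilde Z_n^2-4c_n^2U_{n-1}U_n=\nu^2 .
\end{equation}
If all $U_n\ne0$, then for either sign of $\nu$ there is a solution of \eqref{H} whose image is $(m,c)$. It is unique up to the sign changes $(\xi_n,\eta_n)\mapsto\pm(\xi_n,\eta_n)$ at each site, and is given by
\begin{equation}\label{invB}
\xi_n^2=\frac{\tilde Z_n+\nu}{2U_n},\qquad \eta_n^2=\frac{\tilde Z_n-\nu}{2U_{n-1}},\qquad \xi_n\eta_n=c_n .
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lemcomp}.

(i) The equation $\dot a_n=0$ gives $D_n=n+\kappa$. By \eqref{DE2}, this is the first relation in \eqref{intC}. The equation $\dot\sigma_n=0$ reads
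\[
\sigma_n(Z_{n+1}-Z_n)=a_{n+1}S_{n+1}-a_nS_{n-1}.
\]
Multiplying by $S_n$, we obtain
\[
Z_{n+1}^2-Z_n^2=a_{n+1}S_nS_{n+1}-a_nS_{n-1}S_n,
\]
which gives the second relation. By \eqref{chain}, a preimage of $(a,\sigma)$ satisfies \eqref{H} exactly when it is given by \eqref{invC}. The two relations \eqref{intC} say that \eqref{invC} is a preimage.

(ii) The equation $\dot c_n=0$ gives $E_n=n+\kappa+\hf$, which is the first relation in \eqref{intB}. The equation $\dot m_n=0$ reads
\[
m_n(\tilde Z_{n+1}-\tilde Z_n)=2c_{n+1}^2U_{n+1}-2c_n^2U_{n-1},
\]
and multiplication by $2U_n$ gives the second relation. By \eqref{chain}, a preimage satisfies \eqref{H} exactly when \eqref{invB} holds. The second relation in \eqref{intB} makes the three equations \eqref{invB} consistent. The first gives $\xi_n^2+\eta_{n+1}^2=m_n$.
\end{proof}

\begin{coro}\label{corEq}
Fix $\kappa$ and $\nu=\mu+\hf$. The stationary C-Toda system with constants $(\kappa,\mu^2)$, taken modulo the sign changes, is birationally equivalent to the stationary B-Toda system with constants $(\kappa,\nu^2)$. The correspondence is local in $n$. It is a bijection on solutions for which none of $a_n,c_n,S_n,U_n$ vanishes.
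\end{coro}

\begin{proof}
In one direction, compose \eqref{invC} with \eqref{MB}. In the other, insert \eqref{invB} into the sign-invariant quantities
\begin{gather*}
\sigma_n^2=\xi_n^2+\eta_n^2+2c_n,\qquad a_n^2=\xi_{n-1}^2\eta_n^2,\\
a_n\sigma_{n-1}\sigma_n=(\xi_{n-1}^2+c_{n-1})(\eta_n^2+c_n).
\end{gather*}
The uniqueness statements in Theorem \ref{thEq} show that the two maps are mutually inverse.
\end{proof}

\subsection{B\"acklund transformations}
Changing the sign of $\mu$ in \eqref{invC}, or of $\nu$ in \eqref{invB}, gives the following consequence of Theorem \ref{thEq}.

\begin{coro}\label{corBT}
Let $(\xi,\eta)$ be a solution of \eqref{H} with nonzero entries. If its denominators do not vanish, each of the involutions
\begin{align*}
s_C&:\ (\xi_n,\eta_n;\nu)\mapsto\Bigl(\xi_n-\frac{2\mu}{S_n},\ \eta_n+\frac{2\mu}{S_n};\ 1-\nu\Bigr),\\
s_B&:\ (\xi_n^2,\eta_n^2,\xi_n\eta_n;\nu)\mapsto\Bigl(\xi_n^2-\frac{\nu}{U_n},\ \eta_n^2+\frac{\nu}{U_{n-1}},\ \xi_n\eta_n;\ -\nu\Bigr)
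\end{align*}
produces a solution of \eqref{H} with the same $V$ and $\kappa$.
\end{coro}

\section{The quadratic potential and a fourth-order d-P equation}\label{s4}

\subsection{Birational and symplectic form}
Let $d=2$ and $t_2\ne0$. By \eqref{rank1},
\begin{equation}\label{Phi2}
\Phi=\sum_n\Bigl[t_1\sigma_n^2+t_2\bigl(\hf\sigma_n^4+2a_n\sigma_{n-1}\sigma_n-a_n^2\bigr)\Bigr].
\end{equation}
For $\xi_n\eta_n\sigma_n\neq0$, the pair $(\xi_n,\eta_n)$ is determined up to sign by
\[
w_n=\frac{\sigma_n^2}{4},\qquad f_n=\frac{\eta_n-\xi_n}{\sigma_n}.
\]

\begin{theorem}\label{thdP}
In these variables the system \eqref{H} is \eqref{dP}. It defines a birational map
\[
(w_{n-1},f_{n-1},w_n,f_n)\mapsto(w_n,f_n,w_{n+1},f_{n+1}).
\]
This map preserves the generically nondegenerate closed form
\begin{align*}
\Omega_n={}&8\,d\bigl(w_{n-1}(1-f_{n-1})\bigr)\wedge d\bigl(w_n(1+f_n)\bigr)\\
&-d\bigl(w_{n-1}(1-f_{n-1})^2\bigr)\wedge d\bigl(w_n(1+f_n)^2\bigr).
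\end{align*}
The transformations $s_B,s_C$ act birationally and generate an infinite dihedral group.
\end{theorem}

\begin{proof}
We have $a_n\sigma_{n-1}\sigma_n=4w_{n-1}w_nr_n$ and $a_n^2=w_{n-1}w_nr_n^2$. Put
\[
\Psi_n=w_{n-1}w_nr_n(8-r_n).
\]
Then $\Phi=\sum_n(4t_1w_n+8t_2w_n^2+t_2\Psi_n)$, and
\begin{equation}\label{HD}
H_n=2t_2w_{n-1}w_nr_n(4-r_n),\qquad D_n=4t_1w_n+t_2(16w_n^2+\Psi_n+\Psi_{n+1}).
\end{equation}
Half the sum of the two equations \eqref{H} is $D_n=n+\kappa$, which is \eqref{dPa}. Now multiply the first equation by $\eta_n$, multiply the second by $\xi_n$, and subtract. By \eqref{chain},
\begin{equation}\label{Heq}
(1+f_n)H_{n+1}-(1-f_n)H_n=2\bigl((n+\kappa)f_n+\nu\bigr),
\end{equation}
which is \eqref{dPb}. These two combinations are equivalent to \eqref{H}, since $\sigma_n\ne0$.

Put $\chi_j=w_{n+1}r_{n+1}^j$. Equations \eqref{dP} give $8\chi_1-\chi_2$ and $4\chi_1-\chi_2$ as rational functions of the data at the sites $n-1,n$. As $w_n\to\infty$ we have $\chi_1\sim-4w_n$ and $\chi_2\sim-16w_n$, so neither vanishes identically. Therefore
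\[
w_{n+1}=\frac{\chi_1^2}{\chi_2},\qquad f_{n+1}=\frac{\chi_2}{(1-f_n)\chi_1}-1 .
\]
Solving in the same way for $w_{n-1}r_n$ and $w_{n-1}r_n^2$ gives the rational inverse.

Let $d_n$ denote the differential in the variables of the site $n$. The Euler--Lagrange equations say that $t_2\,d_n(\Psi_n+\Psi_{n+1})$ equals the differential of a function of that site alone. Taking the exterior derivative gives $d_{n-1}d_n\Psi_n=d_nd_{n+1}\Psi_{n+1}$, that is, $\Omega_n=\Omega_{n+1}$. The four functions appearing in $\Omega_n$ are independent, so the form is generically nondegenerate.

Finally, $Z_n$ and $U_{n-1}$ are nonconstant functions of the data at the sites $n-1,n$, by \eqref{HD} and \eqref{UK}. Hence $S_n=(Z_n-\mu)/\eta_n$ and $U_{n-1}$ do not vanish identically. So $s_B$ and $s_C$ are rational involutions. Their product shifts $\nu$ by one and therefore has infinite order.
\end{proof}

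\subsection{Continuum limit}

\begin{theorem}\label{thlim}
Let $\psi$ be a solution, without singularities on $[x_0,x_*]$, of
\begin{equation}\label{ode}
\psi''''+5\psi'\psi''-5\psi^2\psi''-5\psi(\psi')^2+\psi^5+6x\psi+18\nu-3=0 .
\end{equation}
Put
\begin{equation}\label{scal}
t_1=-6\ep^{-5},\qquad t_2=\ep^{-5},\qquad \kappa=6\ep^{-5}+x_0\ep^{-1},\qquad x_n=x_0+n\ep .
\end{equation}
For all sufficiently small $\ep>0$, equation \eqref{dP} has a solution such that
\[
f_n=\frac{\ep}{2}\,\psi(x_n)+O(\ep^2),\qquad
w_n=1-\frac{\ep^2}{6}\Bigl(\psi'(x_n)-\hf\psi(x_n)^2\Bigr)+O(\ep^3),
\]
uniformly for $x_n\in[x_0,x_*]$.
\end{theorem}

\begin{proof}
The proof is given in Appendix \ref{appB}.
\end{proof}

\begin{remark}
The substitution $\psi(x)=ku(kx)$ with $k^5=-6$ turns \eqref{ode} into \eqref{F18}, with $\theta=3\nu-\hf$. So the limit keeps both the order and the free parameter. The involutions $s_B$ and $s_C$ act on the parameter by $\theta\mapsto-1-\theta$ and $\theta\mapsto2-\theta$, exactly as the known B\"acklund transformations of \eqref{F18} do.
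\end{remark}

\section{Realization by orthogonal polynomials}\label{s5}

In this section $n\in\mathbb N$, the polynomial $V$ is real with $t_d>0$, and
\[
\omega(x)=x^\mu e^{-V(x)},\qquad \mu>-\hf .
\]
All integrals in \eqref{form} then converge. With $\kappa=\nu=\mu+\hf$, the hierarchy \eqref{H} becomes
\begin{equation}\label{HN}
A_n=n+2\mu+1,\qquad B_n=n,\qquad n\ge0 .
\end{equation}
A solution is \emph{positive} if $\xi_n>0$ and $\eta_{n+1}>0$ for all $n\ge0$.

\subsection{The solution given by the weight}
Let $\cD=z\partial_z+\mu+\hf-W(z)$. For polynomials $f,g$ we have
\begin{equation}\label{ids}
\langle zf,g\rangle+\langle f,zg\rangle=\ell(f)\ell(g),\qquad
\langle \cD f,g\rangle+\langle f,\cD g\rangle=0 .
\end{equation}
The first identity is clear. For the second, substitute $(x,y)\mapsto(sx,sy)$ in \eqref{form} and differentiate at $s=1$.

\begin{lemma}\label{lempq}
There are polynomials $p_n,q_n$ of degree $n$, with positive leading coefficients, such that
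\[
\langle p_n,p_k\rangle=\delta_{nk},\qquad \langle zq_n,q_k\rangle=C_{nk},\qquad \ell(q_n)=\sqrt2 .
\]
They satisfy $p_n=\xi_nq_n+\eta_nq_{n-1}$ with $\xi_n>0$ and $\eta_{n+1}>0$. For the corresponding $J$, the columns $p=(p_n)$ and $q=(q_n)$ satisfy $zp=Xp$ and $zq=Yq$.
\end{lemma}

\begin{proof}
As in \cite{BGS}, Andr\'eief's identity and Cauchy's determinant show that
\[
\det\bigl(\langle z^i,z^{j+e}\rangle\bigr)_{i,j=0}^{n-1}>0\qquad(e=0,1).
\]
The case $e=0$ gives the $p_n$. Define $q_n$, up to a positive factor, as the determinant with rows
\[
\bigl(\langle z^i,z\rangle,\dots,\langle z^i,z^n\rangle,\ z^i\bigr),\qquad 0\le i\le n.
\]
Its leading coefficient is positive, and $\langle q_n,z^j\rangle=0$ for $1\le j\le n$. Apply the same two identities, sending one $y$-variable to infinity in Cauchy's determinant. This shows that $\ell(q_n)$ is a positive multiple of
\[
\int_{\mathbb R_+^{2n+1}}
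\frac{\prod_{i<j}(x_j-x_i)^2\prod_{i<j}(y_j-y_i)^2}{\prod_{i,j}(x_i+y_j)}
\prod_{i=0}^n\omega(x_i)\,dx_i\prod_{j=1}^ny_j\omega(y_j)\,dy_j .
\]
So we may normalize $\ell(q_n)=\sqrt2$. We have $\langle zq_n,q_k\rangle=0$ for $k>n$, and the first identity in \eqref{ids} gives the other entries of $C$.

Since $\langle p_n,zq_k\rangle=0$ for $k\le n-2$ and $C$ is triangular, $p_n$ is a combination of $q_n$ and $q_{n-1}$. Both $\xi_n$ and $\eta_n=\langle p_n,zq_{n-1}\rangle$ are ratios of leading coefficients, hence positive. From $p=J^\top q$ we get $\langle zp_n,p_k\rangle=(J^\top CJ)_{nk}$. Thus $zp=Xp$, and therefore $zq=Yq$.
\end{proof}

\begin{theorem}\label{thex}
The coefficients $\xi_n,\eta_n$ of Lemma \ref{lempq} form a positive solution of \eqref{HN}. In the notation of \cite{YCH}, the variables of the Cauchy bi-OPs of $\omega$ are
\begin{equation}\label{idC}
u_n=a_n^2,\qquad v_n=2\sigma_n^2,
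\end{equation}
and those of the partial-skew OPs of $\omega$ are
\begin{equation}\label{idB}
u_n=c_n,\qquad b_{n+1}-b_n=m_n+c_n+c_{n+1}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\cD p=\tilde Fp$. By \eqref{ids}, $\tilde F$ is skew-symmetric. Also $\tilde F+W(X)$ is lower triangular with diagonal $n+\mu+\hf$. Hence $\tilde F=F$ and $D_n=n+\mu+\hf$.

Write $(\cD+\hf)q=\tilde Gq$. Since $\cD(zf)=z(\cD+1)f$, the second identity in \eqref{ids} gives $\tilde GC+C\tilde G^\top=0$. Also $\tilde G+W(Y)$ is lower triangular with diagonal $n+\mu+1$. On $\mathbb N$ the uniqueness argument of Lemma \ref{lemFG} does not need bandedness. So $\tilde G=G$ and $E_n=n+\mu+1$. Now \eqref{DE} gives $B_{n+1}-B_n=1$ and $A_n+B_n=2n+2\mu+1$. As $B_0=0$, this is \eqref{HN}.

For the monic Cauchy bi-OPs $P_n$, with $h_n=\langle P_n,P_n\rangle$, the variables are $u_n=h_n/h_{n-1}$ and $v_n=\ell(P_n)^2/h_n$. They equal $X_{n-1,n}^2$ and $\ell(p_n)^2$, which proves \eqref{idC}.

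For the skew form $\{f,g\}=\langle f,zg\rangle-\langle zf,g\rangle$ we have $\{q_n,q_j\}=2\sgn(j-n)$. Put $\tilde P_n=\sum_{i\le n}(-1)^{n-i}q_i$. Summation gives
\[
\{\tilde P_{2n},q_j\}=2\delta_{j,2n+1},\qquad \{\tilde P_{2n+1},q_j\}=-\sqrt2\,\ell(q_j)\qquad(j\le2n+1).
\]
Let $k_n$ be the leading coefficient of $q_n$. The monic partial-skew OPs and their Pfaffians $\tau_n$ are characterized in \cite[Section 7.1]{YCH} by
\[
\{P_{2n},z^j\}=\frac{\tau_{2n+2}}{\tau_{2n}}\delta_{j,2n+1},\qquad
\{P_{2n+1},z^j\}=-\frac{\tau_{2n+2}}{\tau_{2n+1}}\ell(z^j)\qquad(j\le 2n+1).
\]
The skew form is nondegenerate on polynomials of degree at most $2n+1$. Hence $P_n=\tilde P_n/k_n$ and $\tau_{n+1}/\tau_n=\sqrt2/k_n$. It follows that
\[
u_n=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=\frac{k_{n-1}}{k_n}=Y_{n-1,n}=c_n .
\]
Since $q=\Delta_+\tilde P$, the relation $zq=Yq$ becomes
\[
z(P_n-c_nP_{n-1})=P_{n+1}+(m_n+c_{n+1})P_n+c_n(m_n+c_n)P_{n-1}+c_n^2c_{n-1}P_{n-2}.
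\]
In \cite{YCH} the coefficient of $P_n$ on the right is $b_{n+1}-b_n-u_n$. This proves \eqref{idB}.
\end{proof}

\begin{remark}
For $V(z)=z$, equations \eqref{HN} give $\sigma_n^2=n+\mu+\hf$, $\xi_n=(n+2\mu+1)/(2\sigma_n)$ and $\eta_n=n/(2\sigma_n)$. For $d=2$ and $\mu=0$, the determinant solution and the Pfaffian solution of \cite{YCH} are the two Miura images of one solution, with $\kappa=\nu=\hf$.
\end{remark}

\subsection{Uniqueness of the positive solution}
We use a classical result of Gantmacher and Krein \cite[Chapter II]{GK}. Suppose that a nonsingular matrix has all minors nonnegative, and positive entries on its first sub- and superdiagonal. Then it is oscillatory. Its eigenvalues are positive and simple, and they are strictly interlaced by those of the submatrix obtained by deleting the first row and column.

\begin{theorem}\label{thun}
For every real $V$ with $t_d>0$ and every $\mu>-\hf$, the system \eqref{HN} has exactly one positive solution.
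\end{theorem}

\begin{proof}
Existence is Theorem \ref{thex}. Let $(\xi,\eta)$ be any positive solution. Define polynomials by $zp=Xp$ and $p_0=1$. Define a bilinear form and a functional by
\[
(p_n,p_k)=\delta_{nk},\qquad \lambda(p_n)=\sqrt2\,\sigma_n .
\]
We show that they are multiples of $\langle\cdot,\cdot\rangle$ and $\ell$.

\smallskip
(I) \emph{Pearson equations.} The solution is stationary, so $X+[F,X]=0$ by Lemma \ref{lemLax}. Equivalently, $XD-DX=X$. Hence
\[
(X-z)Dp=zp=(X-z)z\partial_zp .
\]
The vector $z\partial_zp-(D-\mu-\hf)p$ thus lies in the kernel of $X-z$. Its first entry is zero, because $D_0=\mu+\hf$. As $a_n\neq0$ for $n\ge1$, the whole vector vanishes. This means $\cD p=Fp$.

Add the equation $X+[F,X]=0$ to its transpose and use \eqref{rank1}. With $\beta=(F+\hf)\sigma$ we find $\beta\sigma^\top+\sigma\beta^\top=0$, so $\beta=0$. We have proved that
\begin{equation}\label{pearson}
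(\cD f,g)+(f,\cD g)=0,\qquad \lambda\bigl(zf'+(\mu+1-W)f\bigr)=0
\end{equation}
for all polynomials $f,g$.

\smallskip
(II) \emph{Positive discrete measures.} In this step all matrices and vectors are truncated to size $N$. The relations \eqref{XY} for $X$ and \eqref{rank1} remain true, since $J$ is upper triangular. The matrix
\[
\hat Y=\Delta_+JJ^\top\Delta_-^{-1}
\]
is a product of nonsingular totally nonnegative matrices, and its first sub- and superdiagonal are positive. So it is oscillatory. By interlacing, $\bigl((z-\hat Y)^{-1}\bigr)_{00}$ has positive poles and positive residues.

Let $T=J^\top\Delta_-^{-1}$ and let $e_0$ be the first coordinate vector. Then $XT=T\hat Y$, $Te_0=\sigma$ and $e_0^\top T=\xi_0e_0^\top$. Consequently there is a positive measure $\omega_N$ with finite support in $(0,\infty)$ such that
\[
\sqrt2\,e_0^\top f(X)\sigma=\sqrt2\,\xi_0f(\hat Y)_{00}=\int f\,d\omega_N
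\]
for every entire function $f$. Since $X$ has positive spectrum, \eqref{rank1} gives
\[
I=2\int_0^\infty e^{-sX}\sigma\sigma^\top e^{-sX^\top}ds .
\]
If $\deg f<N$, the coefficients of $f$ in the basis $p$ form the row $e_0^\top f(X)$. Therefore, for $\deg f,\deg g<N$,
\begin{equation}\label{quad}
\lambda(f)=\int f\,d\omega_N,\qquad (f,g)=\iint\frac{f(x)g(y)}{x+y}\,d\omega_N(x)\,d\omega_N(y).
\end{equation}

\smallskip
(III) \emph{The limit measure.} Each moment of $\omega_N$ is eventually constant. So a subsequence converges weakly to a positive measure $\omega_\infty$ on $[0,\infty)$ with moments $\lambda_k=\lambda(z^k)$. Choose $L>0$ such that $W(x)\ge\hf t_dx^d-L$ for $x\ge0$. By \eqref{pearson},
\[
\hf t_d\lambda_{k+d}\le(k+\mu+1+L)\lambda_k .
\]
Thus $\lambda_{jd}/j!$ grows at most geometrically, and $\int e^{\delta x}d\omega_\infty<\infty$ for some $\delta>0$. The function
\[
s\mapsto\int\bigl(sx+\mu+1-W(x)\bigr)e^{sx}\,d\omega_\infty(x)
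\]
is analytic for $\operatorname{Re}s<\delta$. Its Taylor coefficients at $0$ vanish by \eqref{pearson}, so it vanishes on the imaginary axis. By Fourier uniqueness,
\[
(x\omega_\infty)'=(\mu+1-W)\omega_\infty
\]
as distributions on $\mathbb R$. Solving on $(0,\infty)$ gives $\omega_\infty=\gamma\,\omega\,dx+\gamma_0\delta_0$. The first term satisfies the equation on all of $\mathbb R$, because $x\omega(x)\to0$ at the origin. Hence $(\mu+1)\gamma_0=0$, so $\gamma_0=0$. Also $\gamma>0$, since $\lambda_0>0$.

\smallskip
(IV) \emph{The bilinear form.} Let $i+j\ge1$. The function $x^iy^j/(x+y)$ is polynomially bounded on the quadrant and continuous except possibly at the origin, which has no mass in the limit. Passing to the limit in \eqref{quad} gives
\[
(z^i,z^j)=\gamma^2\langle z^i,z^j\rangle .
\]
For $i=j=0$, take $f=g=1$ in \eqref{pearson} and \eqref{ids}. Since $W(0)=0$,
\[
(2\mu+1)(1,1)=2(W,1)=2\gamma^2\langle W,1\rangle=(2\mu+1)\gamma^2\langle1,1\rangle .
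\]
So the two forms are proportional, and $X$ is the matrix of Lemma \ref{lempq}. Finally, $X$ determines a positive solution through
\[
\sigma_n=\sqrt{X_{nn}},\qquad \eta_0=0,\qquad \xi_n=\sigma_n-\eta_n,\qquad \eta_{n+1}=a_{n+1}/\xi_n .\qedhere
\]
\end{proof}

\section{Conclusion and discussions}

The two systems left unidentified in \cite{YCH} are two forms of the fourth-order d-P equation \eqref{dP}, which is a discrete analogue of F-XVIII. Their equivalence, their first integrals and the uniqueness of the positive solution hold for potentials of every degree.

Three questions are not settled here. We have not constructed a space of initial conditions for \eqref{dP} or proved its irreducibility. We have not determined the order of \eqref{H} for $d\ge3$. Finally, Theorem \ref{thlim} does not say that the particular solution of Theorem \ref{thex} converges under the scaling \eqref{scal}. We expect that it does, and that the limit describes the transition from a hard to a soft edge in the Cauchy and Bures ensembles.

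\appendix

\section{On the lattices of Yue, Chang and Hu}\label{appA}

Let $d=2$. The parameters $\alpha\neq0$, $\alpha_1$, $\alpha_2$ of \cite{YCH} correspond to $t_j=-\alpha_j/\alpha$. The time derivative used there is $\alpha$ times ours.

\subsection{C-Toda}
From \eqref{Phi2},
\[
S_n=2t_1\sigma_n+2t_2(\sigma_n^3+a_n\sigma_{n-1}+a_{n+1}\sigma_{n+1}),\qquad
H_n=2t_2a_n(\sigma_{n-1}\sigma_n-a_n).
\]
Use \eqref{idC}, with the branches $\sqrt{u_n}=a_n$ and $\sqrt{v_n}=\sqrt2\,\sigma_n$. Put $\rho_n=\sqrt{u_nv_{n-1}v_n}$. Then \eqref{CT} becomes
\begin{align*}
\dot u_n={}&2u_n-t_1u_n(v_n-v_{n-1})\\
&-\hf t_2u_n\bigl(v_n^2-v_{n-1}^2-4u_{n+1}+4u_{n-1}+4\rho_{n+1}-4\rho_{n-1}\bigr),\\
\dot v_n={}&v_n-\rho_{n+1}\bigl(2t_1+t_2(v_n+v_{n+1})\bigr)+\rho_n\bigl(2t_1+t_2(v_{n-1}+v_n)\bigr)\\
&-2t_2\bigl(\sqrt{v_nv_{n+2}u_{n+1}u_{n+2}}-\sqrt{v_{n-2}v_nu_{n-1}u_n}\bigr).
\end{align*}
This is the lattice of \cite[Section 6.2]{YCH}. The first relation in \eqref{intC} is the summation carried out in \cite[Section 6.3]{YCH}. The second is the additional first integral.

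\subsection{B-Toda}
Put $y_n=m_n+c_n+c_{n+1}$ and $e_n=y_{n-1}+y_n$. We have $Y_{nn}=m_n+2c_n$, $Y_{n,n+1}=c_{n+1}$ and $Y_{n+1,n}=2y_n-c_{n+1}$. Therefore
\[
\Phi=\sum_n\bigl[t_1y_n+t_2(\hf y_n^2+c_ne_n-c_nc_{n+1})\bigr],
\]
and
\begin{equation}\label{UK}
\begin{gathered}
U_n=t_1+t_2(y_n+c_n+c_{n+1}),\qquad K_n=2c_n\bigl(t_1+t_2(e_n+c_n)\bigr),\\
E_n=t_1y_n+t_2(y_n^2+c_ne_n+c_{n+1}e_{n+1}-2c_nc_{n+1}).
\end{gathered}
\end{equation}
Define
\begin{align*}
\Gamma_n&=c_n\bigl[t_1e_n+t_2(e_n^2+c_{n-1}e_{n-1}+c_{n+1}e_{n+1})\bigr],\\
\Xi_n&=2c_nc_{n+1}\bigl(t_1+t_2(e_n+e_{n+1})\bigr).
\end{align*}
Substituting \eqref{UK}, we find
\begin{align*}
m_nK_n+2c_n^2U_{n-1}-c_n(E_n-E_{n-1})&=\Gamma_n-\Xi_n,\\
m_nK_{n+1}+2c_{n+1}^2U_{n+1}-c_{n+1}(E_n-E_{n+1})&=\Gamma_{n+1}-\Xi_n .
\end{align*}
Subtracting these shows that \eqref{BT} is equivalent to
\[
\dot c_n=c_n(1+E_{n-1}-E_n),\qquad \dot y_n=y_n+\Gamma_n-\Gamma_{n+1}.
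\]
Under \eqref{idB}, the lattice of \cite[Section 7.2]{YCH} consists of the same equation for $u_n=c_n$ and the equation $\dot b_n=b_n-\Gamma_n$. Our second equation is the first difference of the latter. The stationary solutions correspond bijectively through $b_n=\Gamma_n$.

\section{Proof of Theorem \ref{thlim}}\label{appB}

Introduce $\mathbf y_n=(\varphi_n,g_n,h_n,\zeta_n)$ by
\[
f_n=\ep\varphi_n,\qquad r_n=1+\ep^2g_n,\qquad \log\frac{w_n}{w_{n-1}}=\ep^3h_n,\qquad \ep^5H_n=6+\ep^4\zeta_n .
\]
Put $\Theta_n=\log(w_{n-1}w_n)$. By \eqref{HD} and \eqref{scal},
\begin{align*}
\Theta_n&=\log\frac{6+\ep^4\zeta_n}{6+4\ep^2g_n-2\ep^4g_n^2}
=-\tfrac23\ep^2g_n+\ep^4\bigl(\tfrac16\zeta_n+\tfrac59g_n^2\bigr)+O(\ep^6),\\
\Psi_n&=\frac{(6+\ep^4\zeta_n)(7-\ep^2g_n)}{6-2\ep^2g_n}
=7+\tfrac43\ep^2g_n+\ep^4\bigl(\tfrac76\zeta_n+\tfrac49g_n^2\bigr)+O(\ep^6).
\end{align*}
For bounded $\mathbf y_n$ and small $\ep>0$, the vector $\mathbf y_n$ determines $(w_{n-1},f_{n-1},w_n,f_n)$, with $w_{n-1}$ and $w_n$ close to $1$. The vectors $\mathbf y_n$ and $\mathbf y_{n+1}$ assign the same values to $f_n$ and $w_n$ exactly when
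\begin{align}
\varphi_{n+1}-\varphi_n&=\ep(g_{n+1}+\varphi_n\varphi_{n+1}),\label{b1}\\
\Theta_{n+1}-\Theta_n&=\ep^3(h_n+h_{n+1}).\label{b2}
\end{align}
In that case $\log w_n$ equals
\[
l_n=\tfrac14(\Theta_n+\Theta_{n+1})-\tfrac14\ep^3(h_{n+1}-h_n).
\]
Equations \eqref{dPa} and \eqref{Heq} then become
\begin{align}
16e^{2l_n}-24e^{l_n}+\Psi_n+\Psi_{n+1}&=6+\ep^4x_n,\label{b3}\\
\zeta_{n+1}-\zeta_n&=\ep\bigl(2\nu-\varphi_n(\zeta_n+\zeta_{n+1}-2x_n)\bigr).\label{b4}
\end{align}

Write $\mathbf y_{n+1}=\mathbf y_n+\ep\boldsymbol\delta$, where $\boldsymbol\delta=(\delta_\varphi,\delta_g,\delta_h,\delta_\zeta)$. We use
\[
16e^{2l}-24e^l=-8+8l+20l^2+O(l^3).
\]
In \eqref{b3} the constants cancel, and so do the terms proportional to $\ep^2(g_n+g_{n+1})$. The coefficient of $\ep^4$ on the left is
\[
\bigl(\tfrac23\zeta_n+\tfrac{20}9g_n^2-2\delta_h\bigr)+\tfrac{20}9g_n^2+\bigl(\tfrac73\zeta_n+\tfrac89g_n^2\bigr)
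=3\zeta_n+\tfrac{16}3g_n^2-2\delta_h .
\]
Bring all terms of \eqref{b1}--\eqref{b4} to one side, and divide by $\ep,\ep^3,\ep^4,\ep$ respectively. The resulting equations are analytic in $(\ep,x_n,\mathbf y_n,\boldsymbol\delta)$ near $\ep=0$. At $\ep=0$ they reduce, up to nonzero constant factors, to $\boldsymbol\delta=\mathcal V(x_n,\mathbf y_n)$. Here $\mathcal V$ is the vector field of the system
\begin{equation}\label{sys}
\varphi'=g+\varphi^2,\quad g'=-3h,\quad h'=\hf(3\zeta-x)+\tfrac83g^2,\quad \zeta'=2\nu-2\varphi(\zeta-x).
\end{equation}
By the implicit function theorem, \eqref{b1}--\eqref{b4} are solved by a map of the form
\begin{equation}\label{euler}
\mathbf y_{n+1}=\mathbf y_n+\ep\,\mathcal V(x_n,\mathbf y_n)+O(\ep^2),
\end{equation}
uniformly for $(x_n,\mathbf y_n)$ in compact sets.

We next eliminate $g,h,\zeta$ from \eqref{sys}. The two middle equations give
\[
g''+8g^2+3x=-\tfrac92(\zeta-x).
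\]
With $\psi=2\varphi$ we have $2g=\psi'-\hf\psi^2$, and the last equation becomes
\[
\Bigl(\frac{d}{dx}+\psi\Bigr)\Bigl[(\psi'-\hf\psi^2)''+4(\psi'-\hf\psi^2)^2+6x\Bigr]+18\nu-9=0 .
\]
Expanding gives \eqref{ode}. Conversely, the given $\psi$ defines a solution $\mathbf y(x)$ of \eqref{sys} through the first three equations.

Start the iteration \eqref{euler} at $\mathbf y_0=\mathbf y(x_0)$, and let $\epsilon_n=|\mathbf y_n-\mathbf y(x_n)|$. As long as $\epsilon_n\le1$, we have
\[
\epsilon_{n+1}\le(1+L\ep)\epsilon_n+L\ep^2
\]
with $L$ independent of $n$ and $\ep$. By induction, $\epsilon_n\le\ep\bigl(e^{L(x_n-x_0)}-1\bigr)$ on $[x_0,x_*]$ when $\ep$ is small. Finally,
\[
f_n=\ep\varphi_n,\qquad \log w_n=\hf(\Theta_n+\ep^3h_n)=-\tfrac13\ep^2g_n+O(\ep^3),
\]
which gives the stated estimates. \qed

\end{document}
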